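# Sharp error rates for Gaussian variational inference up to the concentration threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi\propto e^{-nv}$ be a posterior on $\mathbb R^d$. For $d^2\lesssim n$, Katsevich and Rigollet bounded the standardized mean and covariance errors of Gaussian variational inference by $d^3/n^{3/2}$ and $d^2/n$. Under the same regularity assumptions, and in the whole range $d\le cn$, we show that the exact worst-case rates are $d^2/n^{3/2}$ and $d/n$. The exact worst-case total variation error of $k$-dimensional marginals is of order $1\wedge(k/\sqrt n+d^2/n^{3/2})$. No convexity is assumed, and the results hold for the global minimizer of the variational objective, which we prove is unique.

## 1. Introduction

### 1.1 Setting

Let $\pi\propto e^{-V}$ on $\mathbb R^d$, with $V=nv$. Gaussian variational inference (VI) approximates $\pi$ by the Gaussian $\hat\pi=N(\hat m,\hat S)$ minimizing $\mathrm{KL}(\cdot\,\|\,\pi)$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm of a matrix or multilinear form.

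We use the regularity assumptions of Katsevich and Rigollet [KR], written in affine-invariant form.

**(A1)** $V\in C^3$ has a unique global minimizer $\theta_*$, and $H=\nabla^2V(\theta_*)\succ0$. Put $W(x)=V(\theta_*+H^{-1/2}x)-V(\theta_*)$.

**(A2)** For some $q\ge0$ and $\alpha,\beta>0$, and all $x$,
$$\|\nabla^3W(x)\|\le\alpha\,(1\vee |x|/\sqrt d)^q,\qquad \|\nabla^4W(x)\|\le\beta\,(1\vee |x|/\sqrt d)^q .$$
If $\beta<\infty$ we require $V\in C^4$. We also allow $\beta=\infty$, meaning that no fourth derivative is assumed.

**(A3)** For some $c_0>0$, $W(x)\ge c_0\sqrt d\,|x|$ whenever $|x|\ge\sqrt d/2$.

In the notation of [KR],
$$\alpha=a_3/\sqrt n,\qquad \beta=a_4/n,$$
and the typical case is $a_3,a_4\asymp1$.

Let $\bar m$ and $\Sigma$ be the mean and covariance of $\pi$. Define
$$\mathsf M=|\hat S^{-1/2}(\bar m-\hat m)|,\qquad \mathsf C=\|\hat S^{-1/2}\Sigma\hat S^{-1/2}-I\|.$$
For $1\le k\le d$, let $\mathsf T_k$ be the supremum of $|\pi(A)-\hat\pi(A)|$ over sets $A=\{\theta:P(\theta-\hat m)\in B\}$, with $P:\mathbb R^d\to\mathbb R^k$ linear and $B$ Borel. Thus $\mathsf T_d=\mathrm{TV}(\pi,\hat\pi)$. Let $\mathsf S_k$ be the same supremum restricted to symmetric sets $B=-B$.

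As in [KR], we consider observables $g\in L^2(\hat\pi)$ such that, for some $R_g$,
$$|g(\theta)-\hat\pi(g)|\le \exp\big(\tfrac{c_0}4\sqrt d\,|\hat S^{-1/2}(\theta-\hat m)|\big)\quad\text{if }|\hat S^{-1/2}(\theta-\hat m)|\ge R_g\sqrt d. \tag{G}$$
Write $N_g=1+\mathrm{Var}_{\hat\pi}(g)^{1/2}$.

### 1.2 Previous results

The main theorem of [KR] (Theorem 2.1 there) assumes in addition that $\alpha d\le C(q)<1$ and $\alpha d+\beta d^2\le1$. It gives
$$|\pi(g)-\hat\pi(g)|\lesssim N_g\cdot\begin{cases}\alpha d+\beta d^2,& g\text{ general},\\ (\alpha^2+\beta)d^2,& g\text{ even about }\hat m,\\ \alpha(\alpha^2+\beta)d^3+\beta^2d^4,& g\text{ linear}.\end{cases}\tag{1}$$
The second and third rates bound $\mathsf C$ and $\mathsf M$ respectively. In [KR], $\hat\pi$ is a "canonical" stationary point of the objective. Whether it is the global minimizer is left open there.

To my knowledge, (1) is the best known result for Gaussian VI in this setting. Related work includes the following.

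- Plummer [Pl] explains the cancellation of first-order bias through the tangent space of the variational family. Exact recovery of statistics under symmetry is studied in [MS, MPW].
- The Laplace approximation has total variation and mean errors of order $d/\sqrt n$ [KGB, K]. Katsevich [K] proves lower bounds for it, and gives a skew correction with mean error $O(d^3/n^{3/2})$. Laplace approximations of marginals are studied in [S, TR].
- Katsevich and Katsevich [KK] go beyond $d^2\ll n$, towards the concentration threshold $d\ll n$. They use higher-order expansions and non-Gaussian approximations, which have error $O(d^{L+1}/n^L)$ given $2L+2$ derivatives. These are different approximations from $\hat\pi$.

### 1.3 New results

Put $\delta=\alpha\sqrt d$ and
$$\mu=\min\{\alpha(\alpha^2+\beta)d^2,\ \alpha^2d^{3/2}\},\qquad \varepsilon_k=\alpha k+\mu,$$
$$\zeta_k=\varepsilon_k^2+\alpha^2d\sqrt k+\min\{\beta k^{3/2},\alpha k\}.$$
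Let $Q$ be the cubic correction of [KR], that is, minus the projection of $V$ onto the degree-three Hermite polynomials of $\hat\pi$.

**Theorem 1 (upper bounds).** There are $\delta_0,C>0$, depending only on $q$ and $c_0$, such that the following hold under (A1)–(A3) whenever $\delta\le\delta_0$.

(a) The objective has a unique global minimizer $\hat\pi$ among nondegenerate Gaussians. It equals the canonical solution of [KR] whenever the latter exists.

(b) $\mathsf M\le C\mu$ and $\mathsf C\le C\alpha^2d$. In particular, $|\pi(g)-\hat\pi(g)|\le C\mu\,\mathrm{Var}_{\hat\pi}(g)^{1/2}$ for linear $g$.

(c) Suppose $\varepsilon_k\le2$. Let $g$ satisfy (G) and depend on $\theta$ only through $k$ linear functionals, which is no restriction when $k=d$. Then, with $C'=C'(q,c_0,R_g)$,
$$\begin{aligned}|\pi(g)-\hat\pi(g)|&\le C'N_g\,\varepsilon_k,\\ |\pi(g)-\hat\pi(g)|&\le C'N_g\,\zeta_k\qquad\text{if $g$ is even about }\hat m,\\ |\pi(g)-\hat\pi(g)-\hat\pi(gQ)|&\le C'N_g\,(\mu+\zeta_k).\end{aligned}$$

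(d) For every $k$, $\mathsf T_k\le C(1\wedge\varepsilon_k)$ and $\mathsf S_k\le C(1\wedge\zeta_k)$.

**Theorem 2 (matching lower bounds).** There is an absolute $c>0$ with the following property. Let $d\ge4$, $1\le k\le d$, $\alpha\sqrt d\le c$ and $\alpha^2\le\beta\le\infty$. Take suprema over smooth, strongly convex $V$ satisfying (A1)–(A3) with $q=0$ and $c_0=1/8$. Then
$$\sup\mathsf M\ge c\mu,\quad \sup\mathsf C\ge c\alpha^2d,\quad \sup\mathsf T_k\ge c(1\wedge\varepsilon_k),\quad \sup\mathsf S_k\ge c(1\wedge\zeta_k).$$

For $a_3=a_4=1$ the comparison is as follows. The last two rows are capped at 1.

| | Upper bound in [KR] | Exact worst-case rate |
|---|---|---|
| Range | $d\le c\sqrt n$ | $d\le cn$ |
| Mean, $\mathsf M$ | $d^3/n^{3/2}$ | $d^2/n^{3/2}$ |
| Covariance, $\mathsf C$ | $d^2/n$ | $d/n$ |
| Marginals, $\mathsf T_k$ | $d/\sqrt n$ | $k/\sqrt n+d^2/n^{3/2}$ |
| Symmetric sets, $\mathsf S_k$ | $d^2/n$ | $(k^2+d\sqrt k)/n+d^4/n^3$ |

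Uniformly over this class, VI therefore recovers the mean and fixed-dimensional marginals exactly when $d\ll n^{3/4}$. It recovers the covariance exactly when $d\ll n$.

All three lines of (1) are improved, already for $k=d$. They become
$$\alpha d,\qquad \alpha^2d^2+\beta d^{3/2},\qquad \alpha(\alpha^2+\beta)d^2,$$
with no smallness condition on $\beta$. When $a_3,a_4\asymp1$, the first two have the same order as in (1), and Theorem 2 shows that this order is optimal.

The hypothesis $\alpha d\le1$ of [KR] gives $\delta^2\le\min(\alpha,1/d)$ and $\varepsilon_d\le2$. It therefore implies ours unless $d\le\delta_0^{-2}$ and $\alpha\ge\delta_0^2$. In that case the bounds in (1) are of constant order.

**Method.** We keep the key observation of [KR]: stationarity removes the Hermite components of degrees one and two from the log density ratio. Their proof then expands the density ratio, which requires it to be close to 1. We instead combine exact integration-by-parts identities with transport inequalities for conditional laws, and expand only after marginalizing. Transport and log-Sobolev inequalities were used for posterior approximation in [HCKB, KGB]. Moment identities combined with variance inequalities were used for one-dimensional expectation propagation in [DB].

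## 2. Tools

Let $\gamma$ be the standard Gaussian measure in the relevant dimension, and let $Z\sim\gamma$. We write $\|\cdot\|_s$ for the $L^s(\gamma)$ norm and $\|\cdot\|_F$ for the Frobenius norm. Put $w_j(x)=1+|x|/\sqrt j$ and $w=w_d$.

In Sections 3–6, the constants $C,c$ and the exponent $p$ depend only on $q,c_0$ and may change from line to line. We decrease $\delta_0$ finitely many times. Since $\delta\le1$,
$$\alpha^3d^2\le\mu\le\alpha d\le\sqrt d,\qquad \alpha^2d\sqrt k=\sqrt{\alpha k\cdot\alpha^3d^2}\le\varepsilon_k. \tag{2}$$

We use three standard facts.

**(F1)** [BGL, OV] Let $\lambda\propto e^{-\Phi}$ with $\nabla^2\Phi\succeq I/2$. Then:

- $\mathrm{Var}_\lambda f\le2\lambda(|\nabla f|^2)$;
- $\lambda(|f-\lambda(f)|>t)\le2e^{-t^2/4}$ for 1-Lipschitz $f$;
- the Wasserstein distance satisfies $\mathcal W_2(\gamma,\lambda)\le2\|\nabla\log(d\gamma/d\lambda)\|_2$.

The last statement combines the Talagrand and log-Sobolev inequalities for $\lambda$.

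**(F2)** (Maurey–Pisier [Pi].) If $\gamma(f)=0$, then $\|f\|_s\le C_s\|\nabla f\|_s$ for $s\ge1$, and $\gamma(e^f)\le\gamma(e^{\pi^2|\nabla f|^2/8})$.

**(F3)** [J] On polynomials of bounded degree, the quantities $\|\cdot\|_s$, $0<s<\infty$, are equivalent with dimension-free constants. In particular, all moments of $|m+\sigma Z|$ are comparable.

**Lemma 3.** Let $F$ be a $C^1$ tensor field on $\mathbb R^j$ with $\gamma(F)=0$ and $\|\nabla F\|\le a\,w_j^p$. Then $\|F\|\le C_p\,a\sqrt j\,w_j^{p+1}$.

*Proof.* Write $F(x)=\mathbb E[F(x)-F(Z)]$. On the segment from $x$ to $Z$ we have $w_j\le w_j(x)w_j(Z)$. The segment has length at most $\sqrt j\,w_j(x)w_j(Z)$. All moments of $w_j(Z)$ are bounded independently of $j$. ∎

**Lemma 4.** Let $\phi\in C^2(\mathbb R^i)$ satisfy $\|\nabla^2\phi\|\le1/2$. Put $\lambda\propto e^{-\phi}\gamma$ and $\Delta=\|\nabla\phi\|_2$. If $j\ge i$ and $|\nabla f|\le a\,w_j^p$, then
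$$|\lambda(f)-\gamma(f)|\le C_p\,a\Delta\,(1+\Delta/\sqrt j)^p,\qquad \mathrm{Var}_\lambda f\le C_p\,a^2(1+\Delta/\sqrt j)^{2p}.$$

*Proof.* By (F1), couple $X\sim\lambda$ with $Z$ so that $\mathbb E|X-Z|^2\le4\Delta^2$. Then $\mathbb E|X|\le\sqrt j+2\Delta$. By concentration, the $L^s$ norm of $w_j(X)$ is at most $C_s(1+\Delta/\sqrt j)$. The first claim follows from Cauchy–Schwarz and
$$|f(X)-f(Z)|\le a|X-Z|\,(w_j(X)+w_j(Z))^p.$$
The second follows from the Poincaré inequality in (F1). ∎

## 3. The variational optimum

We prove Theorem 1(a). The argument uses local convexity in the mean and the square root of the covariance. For related convexity results, see [CB, XC].

Work in the coordinates of $W$. For symmetric $\sigma\succ0$, the objective at $N(m,\sigma^2)$ is, up to a constant,
$$\mathcal F(m,\sigma)=\mathbb EW(X)-\log\det\sigma,\qquad X=m+\sigma Z.$$
Taylor's formula gives
$$\|\nabla^j(W-|x|^2/2)\|\le\alpha d^{(3-j)/2}w^{q+3-j},\qquad 0\le j\le3. \tag{3}$$
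Hence $\mathcal F(0,I)\le d/2+C\delta d\le d$.

*Existence.* Let $t^2=(|m|^2+\|\sigma\|_F^2)/d$. Since $W\ge0$, (A3) gives $W(x)\ge c_0\sqrt d|x|-c_0d/2$ everywhere. Also $\mathbb E|X|\ge ct\sqrt d$ by (F3), and $\log\det\sigma\le d\log t$ by the arithmetic–geometric mean inequality. Thus
$$\mathcal F(m,\sigma)\ge d\,(ct-c_0/2-\log t).$$
So $\{\mathcal F\le d\}$ lies in the convex set $\mathcal K=\{t<K\}$ for some $K=K(c_0)\ge4$. On this sublevel set, $\det\sigma\ge e^{-d}$. The sublevel set is therefore compact, and a global minimizer exists.

*Uniqueness.* On $\mathcal K$, all moments of $w(X)$ are bounded, so $\mathbb E\|\nabla^2W(X)-I\|^2\le C\delta^2$. Take a nonzero direction $(u,B)$ with $B$ symmetric, and put $Y=u+BZ$. Since $-\log\det$ is convex, the second derivative of $\mathcal F$ in this direction is at least
$$\mathbb E\,\nabla^2W(X)[Y,Y]\ge\mathbb E|Y|^2-C\delta(\mathbb E|Y|^4)^{1/2}\ge\tfrac12\mathbb E|Y|^2>0.$$
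Thus the global minimizer is the only critical point in $\mathcal K$. In these coordinates, the canonical solution of [KR] is by definition a critical point with $|m|^2\le8$ and $\sigma^2\preceq2I$. It has $t^2\le10$, so it lies in $\mathcal K$. This proves (a).

From now on $(m,\sigma)$ is the minimizer. Stationarity and Gaussian integration by parts give $\mathbb E\nabla W(X)=0$ and $M\sigma+\sigma M=2\sigma^{-1}$, where $M=\mathbb E\nabla^2W(X)$. The unique solution of the last equation is $M=\sigma^{-2}$. By (3),
$$|m|\le C\alpha d=C\delta\sqrt d,\qquad \|\sigma-I\|\le C\delta. \tag{4}$$

Put $U(x)=W(m+\sigma x)$ and $\rho\propto e^{-U}$. This affine change of variables takes $(\pi,\hat\pi)$ to $(\rho,\gamma)$. It agrees with $\theta\mapsto\hat S^{-1/2}(\theta-\hat m)$ up to an orthogonal map.

Define $r_0=U-|x|^2/2-\text{const}$, with the constant chosen so that $\gamma(r_0)=0$. Stationarity gives $\gamma(\nabla r_0)=0$ and $\gamma(\nabla^2r_0)=0$. By (A2), (4) and Lemma 3,
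$$\|\nabla^jr_0\|\le C\alpha d^{(3-j)/2}w^{q+3-j}\quad(0\le j\le3),\qquad \|\nabla^4r_0\|\le C\beta w^q. \tag{5}$$
Statements about fourth derivatives are to be omitted when $\beta=\infty$.

## 4. Reduction to a strongly log-concave target

Put
$$R=\delta^{-1/(2q+2)},\qquad L=R\sqrt d,\qquad \mathcal B=\{|x|\le L\}.$$
Call a quantity *negligible* if it is at most $Ce^{-cRd}$. We have $1/\alpha=\sqrt d\,R^{2q+2}$. So a negligible quantity stays negligible after multiplication by fixed powers of $d$, $R$ and $1/\alpha$. In particular it is $O(\alpha^3)$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to 1 on $[0,1]$ and to 0 on $[4,\infty)$. Set $\chi_L(x)=\chi(|x|^2/L^2)$. In every dimension, $\|\nabla^j\chi_L\|\le CL^{-j}$ for $j\le4$.

**Proposition 5.** There is a function $r$, as smooth as $r_0$, satisfying
$$\begin{gathered}\gamma(\nabla^jr)=0\quad(j=0,1,2),\qquad \|\nabla^2r\|\le\eta:=\tfrac1{100},\\ \|\nabla^3r\|\le C\alpha w^p,\qquad\|\nabla^4r\|\le C(\alpha^2+\beta)w^p,\end{gathered}\tag{H}$$
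such that, for $\nu\propto e^{-r}\gamma$, the following quantities are negligible:
$$\|r-r_0\|_2,\qquad \int_{\mathcal B^c}e^{c_0\sqrt d|x|/4}\,d(\rho+\nu),\qquad \sup_{\mathcal B}\Big|\frac{d\rho}{d\nu}-1\Big|.$$

*Proof.* Let $r_1=\chi_Lr_0$. On $\{|x|\le2L\}$, (5) gives $\|\nabla^jr_0\|\le C\alpha R^qL^{3-j}$ for $j\le3$. Derivatives of $\chi_L$ are supported where $w\ge R$. Moreover $\alpha R^qL=\sqrt\delta$ and $L^{-1}=\alpha R^{2q+1}$. The Leibniz rule therefore gives
$$\|\nabla^2r_1\|\le C\sqrt\delta,\qquad \|\nabla^3r_1\|\le C\alpha w^q,\qquad \|\nabla^4r_1\|\le C(\alpha^2+\beta)w^{3q+1}.$$
Also $\|r_1-r_0\|_2\le\|r_0\|_4\,\gamma(\mathcal B^c)^{1/4}$, which is negligible.

Let $P$ be the $L^2(\gamma)$ projection of $r_1$ onto polynomials of degree at most two. The projection of $r_0$ is zero, so $\|P\|_2$ is negligible. Write $P=a+b\cdot x+\frac12(x^TMx-\operatorname{tr}M)$. Then $\|P\|_2^2=a^2+|b|^2+\frac12\|M\|_F^2$, so $\|\nabla^2P\|$ and $\sup_{\mathcal B}|P|$ are negligible too.

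Set $r=r_1-P$. Then $\|\nabla^2r\|\le C\sqrt\delta$, (H) holds, and $\|r-r_0\|_2$ is negligible.

Next we bound the tails. Jensen's inequality gives $\int e^{-U}dx\ge\gamma(e^{-U})\ge e^{-Cd}$ and $\gamma(e^{-r})\ge1$. Outside $\mathcal B$, (4) and (A3) give $U(x)\ge\frac34c_0\sqrt d|x|$. Two applications of Lemma 3 give $|r|\le C\sqrt\delta\,d\,w^2\le|x|^2/4$ there.

For large $R$, the Lebesgue densities of both $\rho$ and $\nu$ are thus at most $\exp(Cd-\frac34c_0\sqrt d|x|)$ on $\mathcal B^c$. Since $\sqrt d|x|\ge\sum_i|x_i|$, the tail integral is at most
$$2e^{Cd-c_0Rd/4}\int e^{-c_0\sqrt d|x|/4}dx\le2e^{Cd-c_0Rd/4}(8/c_0)^d.$$
This is negligible when $\delta_0$ is small.

Finally, on $\mathcal B$ the ratio $d\rho/d\nu$ is a constant times $e^{-P}$. Both measures give $\mathcal B$ mass 1 up to a negligible error. Hence the constant is 1 up to a negligible error. ∎

## 5. Moments and marginals

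In this section $r$ is any function satisfying (H), with $\delta\le1$, and $\nu\propto e^{-r}\gamma$. By Lemma 3,
$$\|\nabla^2r\|\le C\alpha\sqrt d\,w^p,\qquad |\nabla r|\le C\alpha d\,w^p. \tag{6}$$

Split $x=(y,z)\in\mathbb R^k\times\mathbb R^{d-k}$, and let $\nu_y\propto e^{-r(y,\cdot)}\gamma$ be the conditional law of $z$. We allow $k=0$, in which case $\nu_y=\nu$.

Apply Lemma 4 with $\phi=r(y,\cdot)$ and $j=d$. Since $w(y,z)\le w(y)w(z)$, we have $\Delta\le C\alpha d\,w(y)^p\le C\sqrt d\,w(y)^p$. So whenever $|\nabla f|\le a\,w^p$,
$$\big|\nu_y(f(y,\cdot))-\gamma(f(y,\cdot))\big|\le Ca\,\alpha d\,w(y)^p,\qquad \mathrm{Var}_{\nu_y}f(y,\cdot)\le Ca^2w(y)^p. \tag{7}$$

**Proposition 6.** $\|\mathrm{Cov}(\nu)-I\|\le C\alpha^2d$ and $|\nu(x)|\le C\mu$.

*Proof.* Fix a unit vector $u$, and put $\xi=u\cdot x$ and $\ell=\partial_ur$. Integration by parts gives $\nu(\partial_uf)=\nu(f(\xi+\ell))$. Taking $f=1$ and then $f=\xi-\ell$ yields the exact identities
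$$\nu(\xi)=-\nu(\ell),\qquad \mathrm{Var}_\nu\,\xi-1=\mathrm{Var}_\nu\,\ell-\nu(\partial_u^2r). \tag{8}$$

We use (7) with $k=0$. Since $\gamma(\ell)=0$ and $|\nabla\ell|\le C\alpha\sqrt d\,w^p$,
$$|\nu(\ell)|\le C\alpha^2d^{3/2},\qquad \mathrm{Var}_\nu\,\ell\le C\alpha^2d.$$
Since $\gamma(\partial_u^2r)=0$ and $|\nabla\partial_u^2r|\le C\alpha w^p$, we also have $|\nu(\partial_u^2r)|\le C\alpha^2d$. By (8), this proves the covariance bound and $|\nu(x)|\le C\alpha^2d^{3/2}$.

Now suppose $\beta<\infty$. Let $M=\gamma(\nabla^2\ell)$, so that $\|M\|\le C\alpha$. Decompose
$$\ell=\ell_2+\ell_3,\qquad \ell_2=\tfrac12(x^TMx-\operatorname{tr}M).$$
The two bounds just proved give
$$|\nu(\ell_2)|\le\|M\|\big(d\,\|\mathrm{Cov}(\nu)-I\|+|\nu(x)|^2\big)\le C(\alpha^3d^2+\alpha^5d^3)\le C\alpha^3d^2.$$
The remainder satisfies $\gamma(\nabla^j\ell_3)=0$ for $j\le2$ and $\|\nabla^3\ell_3\|\le C(\alpha^2+\beta)w^p$. Applying Lemma 3 twice gives $|\nabla\ell_3|\le C(\alpha^2+\beta)d\,w^p$. Then (7) gives $|\nu(\ell_3)|\le C\alpha(\alpha^2+\beta)d^2$. Together with (8), this completes the proof. ∎

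For $1\le k\le d$, the marginal law $\lambda$ of $y$ has density $D=e^{-h}/\gamma(e^{-h})$ with respect to $\gamma$, where
$$h(y)=-\log\int e^{-r(y,z)}\gamma(dz)+\text{const},\qquad \gamma(h)=0.$$
We compare $h$ with the plain average $\bar r(y)=\int r(y,z)\,\gamma(dz)$. The next lemma shows that their Hessians are close, even when $\nu$ and $\gamma$ are nearly singular.

**Lemma 7.** $\|\nabla^2h\|\le2\eta$ and $\|\nabla^2(h-\bar r)\|\le C\alpha^2d\,w_k^p$.

*Proof.* If $k=d$, then $h=\bar r=r$. Otherwise, for a unit vector $u\in\mathbb R^k$, differentiation under the integral gives
$$\partial_u^2h(y)=\nu_y(\partial_u^2r)-\mathrm{Var}_{\nu_y}(\partial_ur).$$
By (F1), this is at most $\eta+2\eta^2$ in absolute value. By (7), the first term is within $C\alpha^2d\,w(y)^p$ of $\partial_u^2\bar r(y)$. By (6) and (7), the second term is at most $C\alpha^2d\,w(y)^p$. Finally, $w\le w_k$. ∎

Let $\Pi_3$ denote the projection onto the Hermite polynomials of degree three.

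**Proposition 8.** Suppose $\varepsilon_k\le2$. There is $b\in\mathbb R^k$ with $|b|\le C(\mu+\varepsilon_k^2)$ such that
$$\|D-1\|_2\le C\varepsilon_k,\qquad \|D-1+\Pi_3\bar r+b\cdot y\|_2\le C\zeta_k.$$

*Proof.* Set $b=\gamma(\nabla h)$ and write $h=\bar r+b\cdot y+h_2$.

*Step 1: gradient bounds.* We have $\gamma(\nabla^j\bar r)=0$ for $j\le2$ and $\|\nabla^3\bar r\|\le C\alpha w_k^p$. Also $\gamma(h_2)=0$ and $\gamma(\nabla h_2)=0$. Lemma 7 and Lemma 3, now applied in dimension $k$, give
$$\|\nabla^2\bar r\|\le C\alpha\sqrt k\,w_k^p,\qquad|\nabla\bar r|\le C\alpha k\,w_k^p,\qquad |\nabla h_2|\le C\alpha^2d\sqrt k\,w_k^p. \tag{9}$$
By (2) and Lemma 7, both $|\nabla h-b|$ and $\|\nabla^2h\|$ are at most $C\varepsilon_kw_k^p$.

*Step 2: the vector $b$.* Integration by parts gives $\lambda(\nabla h)=-\lambda(y)$, which has norm at most $C\mu$ by Proposition 6. The map $\nabla h$ is $2\eta$-Lipschitz, so (F1) gives
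$$|b|\le C\mu+2\eta\,\mathcal W_2(\gamma,\lambda)\le C\mu+4\eta(|b|+C\varepsilon_k).$$
Thus $|b|\le C\varepsilon_k$, and $|\nabla h|\le C\varepsilon_kw_k^p$. Now apply Lemma 4 with $\phi=h$, $f=\partial_uh$ and $j=k$. Both $a$ and $\Delta$ are $O(\varepsilon_k)$, so $|b-\lambda(\nabla h)|\le C\varepsilon_k^2$. This gives the bound on $b$.

*Step 3: exponentiation.* By (F2), $\|h\|_8\le C\varepsilon_k$ and $\gamma(e^{\pm4h})\le\gamma(e^{20|\nabla h|^2})$. The function $|\nabla h|$ has mean at most $C$ and is $2\eta$-Lipschitz. By (F1), it deviates from its mean by more than $t$ with probability at most $2e^{-625t^2}$. Hence $\gamma(e^{\pm4h})\le C$, and
$$\|e^{-h}-1+h\|_2\le\|h\|_8^2\,\|e^{|h|}\|_4\le C\varepsilon_k^2.$$
In particular $1\le\gamma(e^{-h})\le1+C\varepsilon_k^2$. Therefore
$$\|D-1+h\|_2\le C\varepsilon_k^2, \tag{10}$$
which also gives $\|D-1\|_2\le C\varepsilon_k$.

*Step 4: the remainder.* By (9) and (F2), $\|h_2\|_2\le C\alpha^2d\sqrt k$. Put $r_4=\bar r-\Pi_3\bar r$. Then $\|r_4\|_2\le\|\bar r\|_2\le C\alpha k$.

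If $\beta<\infty$, we also have $\gamma(\nabla^jr_4)=0$ for $j\le3$ and $\|\nabla^4r_4\|\le C(\alpha^2+\beta)w_k^p$. Three applications of Lemma 3, followed by (F2), give $\|r_4\|_2\le C(\alpha^2+\beta)k^{3/2}$.

In either case $\|r_4\|_2\le C\zeta_k$. Insert $h=\Pi_3\bar r+b\cdot y+r_4+h_2$ into (10) to conclude. ∎

## 6. Proof of Theorem 1(b)–(d)

**(b)** By Proposition 5, $|\rho(f)-\nu(f)|$ is negligible, uniformly over $|f|\le1+|x|^2$. So the means and covariances of $\rho$ and $\nu$ differ by $O(\alpha^3)$. Since $\alpha^3\le\min(\mu,\alpha^2d)$, the claim follows from Proposition 6.

**(c)** Let $f$ be $g-\hat\pi(g)$ written in the coordinates $x$. Condition (H) is rotation invariant, so we may assume that $f$ depends only on $y\in\mathbb R^k$. In these coordinates $Q=-\Pi_3r_0$, and $N_g=1+\|f\|_2$.

Suppose first that $R_g\le R$. By (G) and Proposition 5,
$$|\rho(f)-\nu(f)|\le C\alpha^3(1+\nu(|f|))\le C\alpha^3(1+\|f\|_2\|D\|_2)\le C\alpha^3N_g.$$
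Averaging over $z$ commutes with $\Pi_3$, and $\|r-r_0\|_2$ is negligible. Hence
$$|\gamma(fQ)+\gamma(f\,\Pi_3\bar r)|\le C\alpha^3N_g.$$
Now $\nu(f)=\gamma(f(D-1))$, so the first and third bounds follow from Proposition 8 and Cauchy–Schwarz. If $f$ is even, it is orthogonal to $\Pi_3\bar r$ and to $b\cdot y$. This gives the second bound.

Suppose next that $R_g>R$, so that $\delta>R_g^{-(2q+2)}$. By (2), $\delta^3\sqrt d\le\mu\le2$. Thus $d$ is bounded above and $\alpha$ is bounded below, in terms of $q$ and $R_g$. Since $\varepsilon_k,\zeta_k\ge\alpha^2$, it suffices to bound the left sides by $C'N_g$.

By (5), $d\rho/d\gamma\le e^{-r_0}\le C'$ on $\{|x|\le R_g\sqrt d\}$, and $\|Q\|_2\le\|r_0\|_2\le C'$. Outside that ball, (G) and the tail bound of Proposition 5 apply. This proves (c).

**(d)** If $\varepsilon_k\le2$, apply (c) to indicators, which satisfy (G) with $R_g=1$. Otherwise the claim is trivial. ∎

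## 7. Proof of Theorem 2

All constants in this section are absolute, and $\alpha\sqrt d$ is assumed sufficiently small.

### 7.1 Preliminaries

Call a smooth function $r$ *admissible* if
$$\gamma(\nabla r)=0,\quad\gamma(\nabla^2r)=0,\quad \|\nabla^2r\|\le\eta,\quad\|\nabla^3r\|\le\alpha/2,\quad\|\nabla^4r\|\le\beta/2.$$
The Hessian of $V=|x|^2/2+r$ then lies between $0.99I$ and $1.01I$. So (A1) and (A2) hold with $q=0$. Also $W\ge|x|^2/4$, which gives (A3) with $c_0=1/8$.

The variational objective for $V$ is convex in $(m,\sigma)$ and stationary at $(0,I)$, so $\hat\pi=\gamma$. After subtracting a constant, $r$ satisfies (H). In the examples below, coordinates on which $r$ does not depend are left standard Gaussian.

Suppose $r$ is odd in each of three disjoint blocks of variables. Then it is orthogonal to every polynomial of degree at most two, so the first two conditions hold automatically.

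We need tensors whose Frobenius norm is large compared with their operator norm. The next lemma is a standard Kahane–Salem–Zygmund estimate.

**Lemma 9.** For $l\in\{3,4\}$ and $N\ge1$, there is an $l$-linear form $T_l$ on $(\mathbb R^N)^l$ with all coefficients equal to $\pm N^{-1/2}$ and $\|T_l\|\le C$.

*Proof.* Choose independent uniform signs. At fixed unit vectors, Hoeffding's inequality gives $\mathbb P(|T_l|>t)\le2e^{-Nt^2/2}$. The norm is at most twice the maximum over a product of $1/8$-nets, which has at most $17^{lN}$ points. Apply a union bound. ∎

Regard $T_l$ as a polynomial on $\mathbb R^{lN}$. Then $\gamma(T_l^2)=N^{l-1}$ and $\gamma(|\nabla T_l|^2)=lN^{l-1}$. For every $L>0$,
$$\|\nabla^j(T_l\chi_L)\|\le CL^{l-j}\quad(j\le4),\qquad \|\nabla^j(T_l\chi_L)(x)\|\le C|x|^{l-j}\quad(j\le l). \tag{11}$$

The next bound does not require $G$ to be small in $L^2(\gamma)$.

**Lemma 10.** Let $G$ be smooth and nonconstant, with $\gamma(G)=0$ and $\|\nabla^2G\|\le1$. Put $J_1=\gamma(|\nabla G|^2)$ and $J_2=\gamma(\|\nabla^2G\|_F^2)$. Then
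$$\log\gamma(e^{-G})\ge\frac{J_1^2}{4(J_1+J_2)}.$$

*Proof.* For $0\le t\le1/2$, the map $x\mapsto x-t\nabla G(x)$ is a diffeomorphism. Change variables and apply Jensen's inequality:
$$\log\gamma(e^{-G})\ge\mathbb E\Big[-G(Z-t\nabla G)+tZ\cdot\nabla G-\tfrac{t^2}2|\nabla G|^2+\log\det(I-t\nabla^2G)\Big].$$
Here derivatives are evaluated at $Z$. The first term is at least $-G+(t-t^2/2)|\nabla G|^2$. The last is at least $-t\operatorname{tr}\nabla^2G-t^2\|\nabla^2G\|_F^2$. Since $\mathbb E[Z\cdot\nabla G]=\mathbb E\operatorname{tr}\nabla^2G$, the right side is at least $tJ_1-t^2(J_1+J_2)$. Take $t=J_1/(2(J_1+J_2))$. ∎

Finally, we use an elementary observation. Let $D\ge0$ be a function on a probability space, and let $A,B$ have probability at least $c_1$. Then, for $a>0$,
$$\inf_AD\ge e^a\sup_BD\quad\Longrightarrow\quad \mathbb E|D-1|\ge c\,c_1(1\wedge a). \tag{12}$$
Indeed, either $D\ge e^{a/2}$ on $A$ or $D\le e^{-a/2}$ on $B$.

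Let $D$ be the density, with respect to $\gamma$, of a marginal of $\pi$ of dimension at most $k$, and let $D_{\rm e}$ be its even part. Then
$$\mathsf T_k\ge\tfrac12\|D-1\|_1,\qquad \mathsf S_k\ge\tfrac12\|D_{\rm e}-1\|_1.$$

It suffices to produce one example for each summand of each rate. Below, $K$ is a large constant and $\kappa$ is a small constant chosen after $K$.

### 7.2 The terms $\alpha^2d$ and $\alpha^2d\sqrt k$

Let $N=\lfloor d/3\rfloor$, $j=\min(k,N)$ and $L=1/\alpha$. For $s\in\mathbb R^j\subset\mathbb R^N$ and $x=(x_1,x_2)\in\mathbb R^{2N}$, put
$$r(s,x)=\kappa\alpha\,T_3(s,x_1,x_2)\,\chi_L(s)\chi_L(x).$$
Its $i$-th derivative has norm at most $C\kappa\alpha L^{3-i}$. Since $\beta\ge\alpha^2$, it is admissible.

For a unit vector $u\in\mathbb R^j$, let $M_u=T_3(u,\cdot,\cdot)$. The quantity $\|M_u\|_F^2$ is at most $CN$, and its average over the sphere is $N$. Hence $\|M_u\|_F^2\ge N/2$ on a set of directions of probability at least $c$.

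Fix such a direction, and put $G_u(x)=\kappa\,x_1^TM_ux_2\,\chi_L(x)$. Then $\|\nabla^2G_u\|\le C\kappa\le1$. In the notation of Lemma 10,
$$J_1\ge\kappa^2\big(2\|M_u\|_F^2-C\gamma(|x|^4)/L^2\big)\ge cN,\qquad J_1+J_2\le CN.$$

The function $\Lambda_u(t)=\log\gamma(e^{-tG_u})$ is convex and vanishes at 0. Lemma 10, applied to $tG_u$, gives $\Lambda_u'(t)\ge\Lambda_u(t)/t\ge ctN$ for $0<t\le1$.

The marginal density $D$ of $s$ is even. For $0\le t\le L$ it satisfies $\log D(tu)=\Lambda_u(\alpha t)+\text{const}$. Therefore
$$\partial_t\log D(tu)\ge c\alpha^2d\,t,\qquad 0\le t\le L. \tag{13}$$

Under $\gamma$, the radius $|s|$ lies in each of $[\sqrt j,\sqrt j+1]$ and $[\sqrt j+2,\sqrt j+3]$ with probability at least $c$. This is uniform in $j$, by the central limit theorem for $|s|^2$. Apply (12) on each good ray and integrate over directions. Since $j\asymp k$,
$$\mathsf S_k\ge c\,(1\wedge\alpha^2d\sqrt k). \tag{14}$$

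For the covariance, take $j=1$, so that both directions are good. Put $\psi=\log D$. Then $\pi(s)=0$, and integration by parts gives
$$\pi(s^2)-1=\pi(s\psi'(s)).$$
By evenness and Lemma 7, $|s\psi'(s)|\le2\eta s^2$. In particular $\pi(s^2)\ge1/2$. By (F1), $\pi(s^2\mathbf 1_{|s|>L})\le\pi(s^6)/L^4\le C\alpha^4$. Using (13) on $\{|s|\le L\}$, we obtain
$$\mathsf C\ge\pi(s^2)-1\ge c\alpha^2d-C\alpha^4\ge c'\alpha^2d.$$

### 7.3 The terms $\mu$ and $\mu^2$

Let $N=\lfloor(d-1)/3\rfloor$ and $L=\max(\alpha/\beta,\sqrt d)$. Then
$$\alpha L\le1,\qquad \alpha/L\le\beta,\qquad \alpha^2d^2/L\ge\mu/2.$$
For $s\in\mathbb R$ and $x\in\mathbb R^{3N}$, put
$$r(s,x)=\big(2+\tanh(s/L)\big)\,G(x),\qquad G=\kappa\alpha\,T_3\chi_{KL}.$$
By (11), $\|\nabla^ir\|\le C_K\kappa\alpha L^{3-i}$ for $i\le4$. So $r$ is admissible, and $\|\nabla^2G\|\le1$. For the function $G$,
$$J_1\ge\kappa^2\alpha^2\big(3N^2-C\gamma(|x|^6)/(KL)^2\big)\ge c\alpha^2N^2,\qquad J_1+J_2\le C\alpha^2N^2.$$

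Let $\Lambda(t)=\log\gamma(e^{-tG})$. Convexity and Lemma 10 give $\Lambda'(t)\ge\Lambda(1)\ge c\alpha^2d^2$ for $t\ge1$. The marginal density of $s$ is $D\propto e^\psi$, where $\psi(s)=\Lambda(2+\tanh(s/L))$. Thus
$$\psi'(s)\ge c\mu\,\operatorname{sech}^2(s/L)\qquad\text{for all }s. \tag{15}$$

*Mean.* Integration by parts gives $\pi(s)=\pi(\psi'(s))\ge0$. If $\pi(s)\ge L$, then $\mathsf M\ge\sqrt d\ge\mu$. Otherwise, since $\mathrm{Var}_\pi(s)\le2$, Chebyshev's inequality gives $\pi(|s|\le3L)\ge1/2$. Then (15) gives $\mathsf M\ge\pi(\psi')\ge c\mu$.

*Total variation.* We have $\psi'\ge c\mu$ on $[-2,2]$. Applying (12) with $A=[1,2]$ and $B=[-1,0]$ gives $\mathsf T_k\ge c(1\wedge\mu)$.

*Symmetric sets.* Split $\psi$ into even and odd parts, so that $D_{\rm e}\propto e^{\psi_{\rm e}}\cosh\psi_{\rm o}$. Here $\bar r=0$, so Lemma 7 gives $|\psi''|\le C\alpha^2d$ on $[-2,2]$. Hence $|\psi_{\rm e}'|\le C\alpha^2d$ there.

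On $[1,2]$, (15) gives $\psi_{\rm o}\ge c\mu$ and $\psi_{\rm o}'\ge c\mu$. On that interval, therefore,
$$(\log D_{\rm e})'=\psi_{\rm o}'\tanh\psi_{\rm o}+\psi_{\rm e}'\ge c(1\wedge\mu^2)-C\alpha^2d.$$
If $1\wedge\mu^2$ exceeds a large constant times $\alpha^2d$, then (12) gives $\mathsf S_k\ge c(1\wedge\mu^2)$. Otherwise the same lower bound for $\sup\mathsf S_k$ follows from (14).

### 7.4 The terms $\alpha k$ and $\alpha^2k^2$

For $k\ge3$, take $N=\lfloor k/3\rfloor$ and the admissible function $r=\kappa\alpha T_3\chi_{1/\alpha}$ on $\mathbb R^{3N}$. Then $D\propto e^{-r}$ and $D_{\rm e}\propto\cosh r$. Put $a=\kappa\alpha N/4$. Each of the following sets has $\gamma$-measure at least $c$.

- The set $A=\{r\le-2a\}$. By (F3), the Paley–Zygmund inequality and symmetry, $\gamma(T_3\le-N/2)\ge c$. The cutoff differs from 1 with probability at most $\alpha^2d$.
- The set $B=\{|r|\le a\}$. Conditionally on two blocks, $T_3$ is a centered Gaussian. Its conditional variance is at most $2N^2$ with probability at least $1/2$.

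We have $\log\cosh2a-\log\cosh a\ge a\tanh a$. So (12) gives
$$\mathsf T_k\ge c(1\wedge\alpha k),\qquad \mathsf S_k\ge c(1\wedge\alpha^2k^2).$$

For $k\le2$, the bound on $\mathsf S_k$ follows from (14). For $\mathsf T_k$, use the one-dimensional function
$$r(s)=\kappa\alpha^{-2}\big(\sin(\alpha s)-\alpha e^{-\alpha^2/2}s\big).$$
It is admissible because $\mathbb E\cos(\alpha Z)=e^{-\alpha^2/2}$. It satisfies $r'\ge\kappa\alpha/4$ on $[-\frac12,\frac12]$. Hence (12) gives $\mathsf T_1\ge c\alpha$.

### 7.5 The term $\min(\beta k^{3/2},\alpha k)$

Put $\beta'=\min(\beta,\alpha/\sqrt k)$, so that this term equals $\beta'k^{3/2}$.

For $k\ge4$, take $N=\lfloor k/4\rfloor$ and $r=\kappa\beta'T_4\chi_{K\sqrt k}$. This function is even, and it is admissible by (11). The cutoff differs from 1 with probability at most $K^{-2}$. As in Section 7.4, the set $A=\{r\le-\kappa\beta'N^{3/2}/2\}$ has probability at least $c$. The set $B=\{r\ge0\}$ has probability at least $1/2$. So (12) gives $\mathsf S_k\ge c(1\wedge\beta'k^{3/2})$.

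For $k\le3$, take $r(s)=\kappa\beta'(\cos s+\frac12e^{-1/2}s^2)$. It is even and admissible, and $r'\ge\kappa\beta'/5$ for $s\ge2$. So (12) gives $\mathsf S_1\ge c\beta'$.

This completes the proof of Theorem 2. ∎

## 8. Application to logistic regression

The example in [KR] is logistic regression with Gaussian design, in the range $d\le c\sqrt n$. Let $X_1,\dots,X_n$ be independent $N(0,I_d)$ vectors. Given these, let $Y_i\sim\mathrm{Bernoulli}(\varphi'(X_i\cdot\theta_0))$ independently, where $\varphi(t)=\log(1+e^t)$ and $|\theta_0|\le A$. The prior is either flat or $N(0,\Gamma)$ with $\|\Gamma^{-1}\|\le A$. Constants now depend on $A$.

**Corollary 11.** If $n$ is large and $d\le n^{2/3}$, then with probability at least $1-Ce^{-c\sqrt n}$,
$$\mathsf C\le C\frac dn,\qquad \mathsf M\le C\mu_n,\qquad \mathsf T_k\le C\Big(\frac k{\sqrt n}+\mu_n\Big)\quad(1\le k\le d),$$
where
$$\mu_n=\min\Big\{\frac{d^2}{n^{3/2}}\Big(1+\frac{d^2}n\Big),\ \frac{d^{3/2}}n\Big\}.$$

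*Proof.* For $j=3,4$, consider $\sup_{|u|=1}(\sum_i|X_i\cdot u|^j)^{1/j}$. By Chevet's inequality [V], its expectation is at most $C(\sqrt d+n^{1/j})$. It is a 1-Lipschitz function of the design. Since $\varphi^{(j)}$ is bounded, Gaussian concentration gives, with the stated probability,
$$\sup_\theta\|\nabla^jv(\theta)\|\le C(1+d^{j/2}/n),\qquad j=3,4.$$

The vectors $\varphi''(X_i\cdot\theta_0)^{1/2}X_i$ are sub-Gaussian, with second moment matrix at least $cI$. The vectors $(\varphi'(X_i\cdot\theta_0)-Y_i)X_i$ are centered and sub-Gaussian. The standard concentration bounds for sample second moments and sample means [V] therefore give
$$\nabla^2v(\theta_0)\succeq cI,\qquad|\nabla v(\theta_0)|\le Cn^{-1/6},$$
again with the stated probability.

Since $\|\nabla^3v\|\le C$, the Hessian is bounded below on a ball of fixed radius about $\theta_0$. For large $n$, convexity places the unique minimizer in this ball. Thus (A1) and (A2) hold with $q=0$, $a_3=C$ and $a_4=C(1+d^2/n)$. Moreover $\delta\le Cn^{-1/6}$.

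On the sphere $|x|=\sqrt d/2$, Taylor's formula gives $W(x)\ge|x|^2/4$. Convexity then gives (A3) with $c_0=1/8$. Apply Theorem 1. ∎

In this model, VI therefore recovers the mean, the covariance and all marginals of dimension $k\ll\sqrt n$ whenever $d\ll n^{2/3}$. Theorem 2 is a worst-case statement, and we do not claim that this range is optimal for logistic regression.
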